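\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ups}{\upsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\loc}{\mathrm{loc}}
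\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[L\'evy limits of additive functionals]{Necessary and sufficient
conditions for L\'evy limits of additive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a sequence of continuous additive functionals of stationary
reversible Markov processes, and in particular of positive recurrent
one-dimensional diffusions, converges to a L\'evy process. The functionals may
be signed, and no moment, mixing or regeneration hypothesis is made. The
possible limits are exactly the L\'evy processes with completely monotone
jumps. We also characterize convergence in Skorokhod's $M_1$-topology. It
follows from finite-dimensional convergence for every approximating sequence
exactly when the limit does not have jumps of both signs. These results turn a
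sufficient condition of Taillefumier and \v Zitkovi\'c into a characterization,
and they yield two new limit theorems for Wright--Fisher diffusions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Related literature}
The Gaussian theory of additive functionals of a stationary reversible Markov
process goes back to Kipnis and Varadhan \cite{KV86}. For reversible chains
whose partial sums have regularly varying variance of index one, Longla,
Peligrad and Peligrad \cite{LPP12} showed that convergence in distribution
already forces tightness of the paths. Their tool, and one of ours, is a
forward-backward martingale decomposition in the style of Lyons and Zheng
\cite{LZ88}.

For one-dimensional diffusions, limits with jumps are usually obtained by
writing the diffusion as a time-changed Brownian motion. Kasahara and Watanabe
\cite{KW06} proved in this way a continuity theorem for a class of spectrally
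positive L\'evy processes, together with stable limit theorems for occupation
times; see also \cite{YY19}. Fournier and Tardif \cite{FT21} and B\'ethencourt
\cite{Bet23} treated signed functionals of a fixed diffusion under regular
variation assumptions. Their stable limits hold in the finite-dimensional
sense, and $M_1$-convergence was later proved for a kinetic model in
\cite{Bet22}. Melbourne and Zweim\"uller \cite{MZ15} showed, for dynamical
systems, how $M_1$-convergence follows from near-monotonicity along excursions.
Recent work includes $M_1$-limits of particular monotone functionals
\cite{WXZ26,Zha26} and a general $M_1$-tightness criterion of Aldous type
\cite{SW26}.

The work closest to ours is that of Taillefumier and \v Zitkovi\'c \cite{TZ24},
who let both the diffusion and the functional vary along the sequence. Their
main result, \cite[Theorem 2.4]{TZ24}, gives sufficient conditions for
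nondecreasing functionals to converge to a subordinator. Its central
requirement is the convergence of a quotient $\Phi_n$ of two integrals of
fundamental solutions. It also asks for a ``reset point'' that is reached in
vanishing time, a stochastic ordering of the marginals, and a uniform moment
bound.

The limits that we find have a history of their own. L\'evy processes with
completely monotone jumps were introduced by Rogers \cite{Rog83}. Using the
extension of Krein's theory of strings due to Eckhardt and Kostenko
\cite{EK16}, Kwa\'snicki \cite{Kwa23} represented them as Brownian additive
functionals evaluated at inverse local time.

\subsection{Our contributions}

\subsubsection{A general criterion}
Theorem \ref{thm:general} concerns signed functionals of arbitrary stationary
reversible Markov processes. It shows that a L\'evy limit exists if and only if
a resolvent is asymptotically constant in space, and that the limit then has
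completely monotone jumps. It also gives a necessary and sufficient condition
for $M_1$-convergence. This condition is always met when the jumps of the limit
have one sign, even if the functionals are far from monotone. The main step is
a reflection argument, based on a forward and a backward exponential
supermartingale.

\subsubsection{Diffusions}
For nondecreasing functionals of stationary diffusions, convergence to a
subordinator is equivalent to convergence in probability of the quotient
$\Phi_n$ of \cite{TZ24}, evaluated at a point drawn from the stationary law
(Theorem \ref{thm:main}). No reset point is needed. When there is one, we allow
all the initial laws of \cite{TZ24}, remove the ordering and moment
assumptions, and show that the remaining condition is necessary. In that case
we also express the criteria for signed functionals through their representing
measures (Theorem \ref{thm:strings}). Theorem \ref{thm:class} shows that every
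L\'evy process with completely monotone jumps occurs as a limit, and that
$M_1$-convergence can fail for every limit with jumps of both signs.

We do not treat nonreversible processes, which the abstract result
\cite[Theorem 2.1]{TZ24} allows. Our initial laws are the stationary ones and
those described in Remark \ref{rem:general} and Proposition \ref{prop:initial}.

\subsubsection{Wright--Fisher diffusions}
We extend the Wright--Fisher theorem of \cite{TZ24} to signed integrands, for
which $M_1$-convergence holds only if the integrand does not change sign. We
also find the limit of the integrated heterozygosity under weak symmetric
mutation, a regime with no reset point.

\subsection{The structure of the paper}
Section \ref{sec:conditions} states the general theorem and develops the theory
for diffusions. Section \ref{sec:WF} contains the Wright--Fisher examples. The
general theorem is proved in Appendix \ref{app}, which does not depend on the
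other proofs.

\section{Necessary and sufficient conditions for convergence}
\label{sec:conditions}

\subsection{Reversible Markov processes}
For $n\in\N$, let $(\PP^x_n)_{x\in E_n}$ be a time-homogeneous Markov family,
without killing, on the c\`adl\`ag paths in a Polish space $E_n$. We write $X_n$
for the canonical process and $\PP^\nu_n=\int\PP^x_n\,\nu(dx)$. Let $A_n$ be a
continuous, adapted, real-valued process with $A_n(0)=0$ and
$A_n(t+s)=A_n(t)+A_n(s)\circ\theta_t$ almost surely under each $\PP^x_n$, where
$\theta_t$ is the shift.

\begin{assumption}\label{ass}
For each $n$, the family $(\PP^x_n)$ has a reversible probability measure
$m_n$. There are bounded Borel functions $V_k:E_n\to\R$ such that, for each
$t$, $\int_0^tV_k(X_n(s))\,ds\to A_n(t)$ in $\PP^{m_n}_n$-probability as
$k\to\infty$.
\end{assumption}

The second requirement holds for all integral functionals and, as we check
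below, for all integrals of diffusion local times.

We set $\sZ=i\R$. If all the $A_n$ are nondecreasing, one may equally take
$\sZ=(0,\infty)$. The \emph{exponent} $\Phi$ of a L\'evy process $L$ is defined
by $\EE e^{-zL(t)}=e^{-t\Phi(z)}$, $z\in\sZ$. We say that $L$ has
\emph{completely monotone jumps} if its L\'evy measure $\Pi$ has a density
$\pi$ such that $\pi(y)$ and $\pi(-y)$ are completely monotone in $y>0$; the
drift and the Gaussian part are unrestricted. For a subordinator, this means
that $\Phi$ is a complete Bernstein function.

Throughout, $\ee$ is a standard exponential variable independent of everything
else, and
\[
  u^z_n(x)=\EE^x_n\,e^{-zA_n(\ee)}
  =\EE^x_n\int_0^\infty e^{-t-zA_n(t)}\,dt,\qquad z\in\sZ .
\]
For a Borel set $G\subseteq E_n$ and for $\ld,\eta>0$, we put
\begin{align*}
  \Cp_n(G)&=\PP^{m_n}_n\big[X_n(t)\in G\text{ for some dyadic }t\in[0,1]\big],\\
  G_n(\ld,\eta)&=\big\{x:\ \PP^x_n[A_n(\ee/\ld)>1]>\eta\ \text{ and }\
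  \PP^x_n[A_n(\ee/\ld)<-1]>\eta\big\}.
\end{align*}
For large $\ld$, the set $G_n(\ld,\eta)$ consists of the states from which a
quick large move is likely in both directions.

\begin{theorem}\label{thm:general}
Let Assumption \ref{ass} hold, and consider $A_n$ under $\PP^{m_n}_n$.
\begin{enumerate}[(1)]
\item The finite-dimensional distributions of $A_n$ converge to those of a
L\'evy process $L$ if and only if there is a function
$\Phi:\sZ\to\C\setminus\{-1\}$, with $\Phi(z)\to0$ as $z\to0$, such that
\begin{equation}\label{eq:crit}
  \int\Big|u^z_n-\frac1{1+\Phi(z)}\Big|\,dm_n\to0\quad\text{for all }z\in\sZ .
\end{equation}
In that case $\Phi$ is the exponent of $L$, and the following statements hold.
\item $L$ has completely monotone jumps.
\item $A_n\to L$ weakly in the $M_1$-topology if and only if
\begin{equation}\label{eq:cap}
  \lim_{\ld\to\infty}\limsup_{n\to\infty}\Cp_n\big(G_n(\ld,\eta)\big)=0
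  \quad\text{for all }\eta>0.
\end{equation}
\item If $L$ has no negative jumps, or no positive jumps, then \eqref{eq:cap}
holds. In particular, if $L$ is continuous, the weak convergence holds in the
locally uniform topology.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app}.

\begin{remark}\label{rem:general}
The proof shows that the transforms of the finite-dimensional distributions
under $\PP^x_n$ converge in $L^2(m_n)$, as functions of $x$. Tightness
estimates are preserved under contiguity. Hence both modes of convergence pass
from $m_n$ to any initial laws $\nu_n$ that are contiguous with respect to
$m_n$.
\end{remark}

\subsection{One-dimensional diffusions}
For the rest of the section, $X_n$ is a regular positive recurrent diffusion on
an interval $I_n$, without killing or explosion; see \cite[Chapter II]{BS02}.
Its generator is $\frac{d}{dm_n}\frac{d}{ds_n}$, and we normalize the speed
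measure by $m_n(I_n)=1$. Let $\Lambda_n(t,y)$ be its local time with respect to
$m_n$, and let
\[
  A_n(t)=\int\Lambda_n(t,y)\,K_n(dy)
\]
for a signed Radon measure $K_n$ on $I_n$. Every nondecreasing continuous
additive functional has this form, with $K_n\ge0$.

Assumption \ref{ass} holds. Indeed, $m_n$ is reversible, and we can take
$V_k=K_n(J)/m_n(J)$ on the cells $J$ of ever finer partitions of compact
intervals exhausting $I_n$, because $\Lambda_n(t,\cdot)$ is continuous and
compactly supported.

Let $T^x_n$ be the hitting time of $x$. For $K_n\ge0$ and $\mu\ge0$, we follow
\cite{TZ24} and define
\[
  \zeta^\mu_n(x,y)=\EE^y_n\,e^{-T^x_n-\mu A_n(T^x_n)},\qquad
  \Phi_n(\mu,x)=\mu\,\frac{\int\zeta^\mu_n(x,y)\,K_n(dy)}
  {\int\zeta^\mu_n(x,y)\,m_n(dy)} .
\]
The function $\zeta^0_n$ does not involve $K_n$. We use the following identity
from the proof of \cite[Theorem 2.4]{TZ24}:
\begin{equation}\label{eq:quot}
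  u^\mu_n(x)=\frac1{1+\Phi_n(\mu,x)} .
\end{equation}
Here is a short derivation. The Green function
$g^\mu(x,y)=\EE^x_n\int_0^\infty e^{-t-\mu A_n(t)}\,d_t\Lambda_n(t,y)$ of the
killed diffusion is symmetric, so the strong Markov property gives
$g^\mu(x,y)=\zeta^\mu_n(x,y)g^\mu(x,x)$. Now divide
$u^\mu_n(x)=\int g^\mu(x,y)\,m_n(dy)$ by
$1=\int g^\mu(x,y)\,(m_n+\mu K_n)(dy)$.

We call $x_n\in I_n$ a \emph{reset point} if $T^{x_n}_n\to0$ in
$\PP^{m_n}_n$-probability, that is, if $\int\zeta^0_n(x_n,y)\,m_n(dy)\to1$.
Initial laws $\nu_n$ are \emph{admissible} if
\[
  T^{x_n}_n+\sup\{|A_n(t)|:t\le T^{x_n}_n\}\to0
  \quad\text{in $\PP^{\nu_n}_n$-probability}.
\]
The laws $\delta_{x_n}$ are always admissible.

\begin{proposition}\label{prop:initial}
Let $K_n$ be signed, $x_n$ a reset point, and $\nu_n$ admissible. Let $\Phi$ be
as in Theorem \ref{thm:general}(1). The following are equivalent.
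\begin{enumerate}[(a)]
\item Under $\PP^{m_n}_n$, the finite-dimensional distributions of $A_n$
converge to those of a L\'evy process with exponent $\Phi$.
\item The same holds under $\PP^{\nu_n}_n$.
\item $u^z_n(x_n)\to1/(1+\Phi(z))$ for all $z\in\sZ$.
\end{enumerate}
If they hold, then $M_1$-convergence under $\PP^{\nu_n}_n$ is equivalent to
$M_1$-convergence under $\PP^{m_n}_n$, and the oscillation estimate
\eqref{eq:osc} holds under $\PP^{\nu_n}_n$, with $\limsup_n$ in place of
$\sup_n$.
\end{proposition}

\begin{proof}
Write $T_n=T^{x_n}_n$. By the strong Markov property,
\[
  |u^z_n(y)-u^z_n(x_n)|\le
  \EE^y_n\big[1-e^{-T_n}+|1-e^{-T_n-zA_n(T_n)}|\big].
\]
Hence, for any admissible initial laws,
\begin{equation}\label{eq:flat}
  \int|u^z_n-u^z_n(x_n)|\,d\nu_n\to0 .
\end{equation}
In particular, (b) implies (c).

We claim that each of (a) and (c) makes $m_n$ admissible. By Lemma
\ref{lem:osc}, it is enough to show that $A_n(\ee)$ is tight under
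$\PP^{m_n}_n$. This is clear under (a). Under (c), the continuity theorem makes
$A_n(\ee)$ tight under $\PP^{x_n}_n$. Let $\ee'$ be an independent copy of
$\ee$. On $[0,R]$, the density of $\ee+\ee'$ is at most $R$ times that of
$\ee$. So $A_n(\ee+\ee')$ is tight too, and so is $A_n(\ee+\ee')-A_n(\ee)$.
This difference has the law of $A_n(\ee)$ for the diffusion started from the
$\PP^{x_n}_n$-law of $X_n(\ee)$. That initial law has $m_n$-density
\[
  g^0(x_n,\cdot)=\frac{\zeta^0_n(x_n,\cdot)}{\int\zeta^0_n(x_n,y)\,m_n(dy)},
\]
so its total variation distance from $m_n$ tends to $0$. The claim follows.
Now \eqref{eq:flat} for $m_n$ and Theorem \ref{thm:general}(1) show that (a)
and (c) are equivalent.

Finally, assume (a). Couple $\PP^{m_n}_n$ and $\PP^{\nu_n}_n$ so that the two
diffusions follow the same path after hitting $x_n$, and let $A'_n$ be the
functional of that path. Up to a uniformly small error, each of the two
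functionals is $A'_n$ delayed by a time that tends to $0$ in probability. The
bounds on oscillations in Lemma \ref{lem:osc} therefore pass from the
stationary functional to $A'_n$, and from $A'_n$ to the other functional. It
follows that, at each fixed time, the difference of the two functionals tends
to $0$ in probability. This gives (b). A delay affects the modulus $w$ in
\eqref{eq:M1} only through the time horizon, so \eqref{eq:M1} holds for one of
the functionals if and only if it holds for the other.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $K_n\ge0$, and let $\Phi:(0,\infty)\to[0,\infty)$.
\begin{enumerate}[(1)]
\item Under $\PP^{m_n}_n$, the functionals $A_n$ converge weakly in the
$M_1$-topology to a subordinator with Laplace exponent $\Phi$ if and only if
$\Phi(0+)=0$ and
\[
  m_n\big\{x:|\Phi_n(\mu,x)-\Phi(\mu)|>\eps\big\}\to0
  \quad\text{for all }\mu,\eps>0 .
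\]
\item Let $x_n$ be a reset point, and let
$\int\zeta^0_n(x_n,y)\,\nu_n(dy)\to1$. The same convergence holds under
$\PP^{\nu_n}_n$ if and only if $\Phi(0+)=0$ and
\[
  \int\zeta^\mu_n(x_n,y)\,\nu_n(dy)\to1\quad\text{and}\quad
  \Phi_n(\mu,x_n)\to\Phi(\mu)\quad\text{for all }\mu>0 .
\]
\end{enumerate}
In both cases, $\Phi$ is then a complete Bernstein function.
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{thm:general} with $\sZ=(0,\infty)$, combined with
\eqref{eq:quot}. In part (2), the first limit says that $\nu_n$ is admissible.
It is necessary, because
\[
  \PP^{\nu_n}_n[A_n(T^{x_n}_n)>\eps]\le
  \PP^{\nu_n}_n[T^{x_n}_n>\delta]+\PP^{\nu_n}_n[A_n(\delta)>\eps]
\]
and the limit process is right-continuous at $0$. The rest follows from
Proposition \ref{prop:initial}, \eqref{eq:quot}, and parts (2)--(4) of Theorem
\ref{thm:general}.
\end{proof}

\begin{remark}
Part (2) contains \cite[Theorem 2.4]{TZ24}, whose discount rate can be made
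equal to $1$ by a linear change of time. The two limits in part (2) form
condition (c) there. The stochastic ordering in condition (a) is not needed.
The moment bound (b) serves only to make $A_n(\ee)$ tight under
$\PP^{\nu_n}_n$, which by \eqref{eq:flat} amounts to $\Phi(0+)=0$.
\end{remark}

\subsection{Criteria in terms of the representing measures}
In this subsection $K_n$ is signed and $\sZ=i\R$. We fix $x_n\in I_n$ and pass
to the natural scale $s_n-s_n(x_n)$. Then $x_n=0$, the interval $I_n$ is closed
in $\R$, and $m_n$ and $K_n$ can be viewed as Radon measures on $\R$.

\begin{lemma}\label{lem:reset}
The point $x_n=0$ is a reset point if and only if $m_n\to\delta_0$ weakly.
\end{lemma}

\begin{proof}
For $y>0$ in $I_n$, the function $\zeta=\zeta^0_n(0,\cdot)$ satisfies
\[
  1-\zeta(y)=\EE^y_n\int_0^{T^0_n}\zeta(X_n(t))\,dt
  =\int_{(0,\infty)}(y\wedge y')\,\zeta(y')\,m_n(dy'),
\]
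and similarly for $y<0$. Thus $1-\zeta(y)\le|y|\wedge1$, which proves
sufficiency. With $d_n=\int(1-\zeta)\,dm_n$ and $p_n=m_n([\eps,\infty))$, the
same identity gives $d_n\ge\eps p_n(p_n-d_n)$. So $d_n\to0$ forces $p_n\to0$.
The negative half-line is treated in the same way.
\end{proof}

Let $B$ be a Brownian motion with generator $d^2/dy^2$, started at $0$. Let
$\ell(t,y)$ be its occupation density and $\ell^{-1}$ the right-continuous
inverse of $\ell(\cdot,0)$. By the time-change construction of diffusions
\cite[Chapter 5]{IM74}, we can realize $A_n$ under $\PP^{0}_n$ so that
\[
  A_n\circ C_n=\tA_n,\quad\text{where}\quad
  C_n(t)=\int\ell(t,y)\,m_n(dy),\quad \tA_n(t)=\int\ell(t,y)\,K_n(dy).
\]
For $z\in i\R$, the function $\vp(y)=\EE[e^{-z\tA_n(T^0)}\mid B(0)=y]$, where
$T^0$ is the Brownian hitting time of $0$, is a bounded continuous solution of
\begin{equation}\label{eq:string}
  \vp''=z\vp\,K_n-\kappa_n(z)\,\delta_0,\qquad\vp(0)=1,
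\end{equation}
for some number $\kappa_n(z)$. This is Kac's formula. For any bounded solution,
the It\^o--Tanaka formula shows that
$\vp(B)\exp(-z\tA_n+\kappa_n(z)\ell(\cdot,0))$ is a local martingale. So
$\kappa_n$ is determined by \eqref{eq:string}, and it is the exponent of the
L\'evy process $\tA_n\circ\ell^{-1}$.

A \emph{pair} $(W,\ups)$ consists of a real function $W\in L^2_\loc(\R)$ and a
nonnegative Radon measure $\ups$ on $\R$. With $B'$ an independent copy of $B$,
we set
\[
  \tA^{W,\ups}(t)=\int_0^{B(t)}W(y)\,dy-\int_0^tW(B)\,dB
  +B'\Big(\int\ell(t,y)\,\ups(dy)\Big),\qquad
  L^{W,\ups}=\tA^{W,\ups}\circ\ell^{-1}.
\]
The process $L^{W,\ups}$ is a L\'evy process. We call the pair \emph{one-sided}
if both $W$ and $\ups$ vanish on $(-\infty,0)$. After the negative excursions
of $B$ are deleted and constants are adjusted, \cite[Corollary 1.3]{Kwa23}
reads as follows.
\begin{enumerate}[(K)]
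\item Every L\'evy process with completely monotone jumps has the law of
$L^{W,\ups}$ for exactly one one-sided pair.
\end{enumerate}

Let $W_n$ be the distribution function of $K_n$, normalized by
$\int_{-1}^0W_n\,dy=0$. The It\^o--Tanaka formula says that
$\tA_n=\tA^{W_n,0}$. We write $K_n\to(W,\ups)$ if
\[
  W_n\to W\text{ weakly in }L^2_\loc(\R)\quad\text{and}\quad
  (W_n-W)^2\,dy\to\ups\text{ vaguely}.
\]
This mode of convergence comes from \cite[Section 6]{EK16}. The next lemma
extends the continuity theorem of \cite{KW06} to signed measures. A version of
it is announced, without proof, in the introduction of \cite{Kwa23}.

\begin{lemma}\label{lem:conv}
If $m_n\to\delta_0$ and $K_n\to(W,\ups)$, then
$(C_n,\tA_n)\to(\ell(\cdot,0),\tA^{W,\ups})$ weakly in the locally uniform
topology. The finite-dimensional distributions of $A_n$ under $\PP^0_n$, and
those of $\tA_n\circ\ell^{-1}$, converge to those of $L^{W,\ups}$.
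\end{lemma}

\begin{proof}
Put $M_n=\int_0^\cdot(W-W_n)(B)\,dB$. Since $\ell$ is jointly continuous, and
compactly supported in $y$, the following limits hold almost surely, locally
uniformly in $t$:
\begin{gather*}
  C_n(t)\to\ell(t,0),\qquad
  \langle M_n\rangle_t=2\int\ell(t,y)(W-W_n)^2\,dy\to2\int\ell(t,y)\,\ups(dy),\\
  \langle M_n,B\rangle_t=2\int\ell(t,y)(W-W_n)\,dy\to0 .
\end{gather*}
So $(B,M_n)$ is tight, and each limit point $(B,M)$ consists of two orthogonal
continuous local martingales with
$\langle M\rangle=2\int\ell(\cdot,y)\,\ups(dy)$; see
\cite[VI.4.13, IX.1.17]{JS03}. Knight's theorem \cite[V.1.9]{RY99} gives
$M=B'(\int\ell(\cdot,y)\,\ups(dy))$ with $B'$ independent of $B$. The law of
$B$ does not depend on $n$, so the convergence holds jointly with any fixed
measurable functional of $B$. Since $\int_0^yW_n\to\int_0^yW$ locally uniformly
in $y$, the first claim follows. For the second, note that
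$A_n=\tA_n\circ C_n^{-1}$ and that $C_n^{-1}(t)\to\ell^{-1}(t)$ almost surely
for each fixed $t$.
\end{proof}

\begin{theorem}\label{thm:strings}
Let $x_n=0$ be a reset point. Let the initial laws be stationary or admissible,
and let $L$ be a L\'evy process with exponent $\Phi$.
\begin{enumerate}[(1)]
\item The following are equivalent.
\begin{enumerate}[(a)]
\item The finite-dimensional distributions of $A_n$ converge to those of $L$.
\item $\kappa_n(z)\to\Phi(z)$ for all $z\in i\R$.
\item Every subsequence has a further subsequence along which $K_n\to(W,\ups)$,
for some pair such that $L^{W,\ups}$ has the law of $L$.
\end{enumerate}
\item If each $K_n$ is carried by $[0,\infty)$, for instance if $x_n=\min I_n$,
then $A_n$ has a finite-dimensional L\'evy limit if and only if $K_n$ converges
to some pair.
\item Suppose that (a) holds. Then $A_n\to L$ weakly in the $M_1$-topology if
and only if, for every compact interval $J$ that does not contain $0$,
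\begin{equation}\label{eq:mon}
  \inf\big\{\|W_n-F\|_{L^2(J)}:F\text{ monotone on }J\big\}\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:initial}, we may start the diffusions at $0$.

\emph{Part (1).} Lemma \ref{lem:conv} shows that (c) implies (a). Assume (a).
We have $\tA_n(\ell^{-1}(1))=A_n(C_n(\ell^{-1}(1)))$ and
$C_n(\ell^{-1}(1))\to1$. By \eqref{eq:osc}, the variables $\tA_n(\ell^{-1}(1))$
converge in law to $L(1)$, which gives (b).

Assume (b) and fix $R\ge1$. Choose $z\in i\R\setminus\{0\}$ with
$\re\Phi(z)<1/(4R)$, and let $\vp$ be the bounded solution of
\eqref{eq:string}. Since $z$ is imaginary,
\[
  (|\vp|^2)''=2|\vp'|^2-2\re\kappa_n(z)\,\delta_0 .
\]
The function $|\vp|^2$ is bounded and convex on each half-line, so its
derivative vanishes at $\pm\infty$. Therefore
$\int|\vp'|^2\,dy=\re\kappa_n(z)$. By the Cauchy--Schwarz inequality,
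$|\vp-1|\le1/2$ on $[-R,R]$ for large $n$. Thus $p=\vp'/\vp$ is bounded in
$L^2[-R,R]$, uniformly in such $n$. It satisfies
$p'=zK_n-\kappa_n(z)\delta_0-p^2$, and so
\[
  zW_n(y)=p(y)+\kappa_n(z)1_{\{y>0\}}+\int_0^yp^2+\text{const}
  \quad\text{a.e. on }[-R,R].
\]
The normalization of $W_n$ bounds the constant. Hence $W_n$ is bounded in
$L^2_\loc(\R)$, and every subsequence has a further subsequence along which
$K_n$ converges to a pair. By Lemma \ref{lem:conv} and (b), the corresponding
process $L^{W,\ups}$ has exponent $\Phi$. This is (c).

\emph{Part (2).} Sufficiency is Lemma \ref{lem:conv}. Conversely, all the
subsequential limits in (c) are one-sided, so they coincide by (K).

\emph{Part (3).} By (c), we may assume that $K_n\to(W,\ups)$. Write
$\tA=\tA^{W,\ups}$. We show that $M_1$-convergence and \eqref{eq:mon} are both
equivalent to the following condition:
\begin{equation}\label{eq:mon2}
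  W\text{ is monotone on each of }(-\infty,0)\text{ and }(0,\infty),
  \quad\text{and}\quad\ups(\R\setminus\{0\})=0 .
\end{equation}
Here $W$ may be modified on a null set.

If $\ups(J)=0$, then $W_n\to W$ strongly in $L^2(J)$. So \eqref{eq:mon2}
implies \eqref{eq:mon}. Conversely, a sequence of monotone functions that is
bounded in $L^2(J)$ is uniformly bounded on compact subsets of the interior of
$J$. By Helly's theorem it is relatively compact in $L^2$ there. So
\eqref{eq:mon} implies \eqref{eq:mon2}.

Next, \eqref{eq:mon2} holds if and only if $\tA$ is almost surely monotone on
every excursion interval of $B$. One direction follows from the It\^o--Tanaka
formula, applied away from $0$. For the other, let $\omega(y)=\int_0^yW$ and
$0<a<b$. While $B$ travels from $(a+b)/2$ to $\{a,b\}$, the expected increment
of $\tA$ is
\[
  \tfrac12\big(\omega(a)+\omega(b)\big)-\omega\big(\tfrac{a+b}2\big).
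\]
If this expression took both signs, then by the strong Markov property a single
excursion would, with positive probability, contain both a strict rise and a
strict fall of $\tA$. So $\omega$ is convex or concave on $(0,\infty)$, and $W$
is monotone there. The first two terms of $\tA$ then add up to a process of
locally finite variation inside the positive excursions. The third term must
have the same property, which forces $\ups((0,\infty))=0$. The negative
half-line is symmetric.

Finally, use Skorokhod's representation to make the convergence in Lemma
\ref{lem:conv} almost sure. The curve $(C_n,\tA_n)$ parametrizes the graph of
$A_n$. If $\tA$ is monotone on the excursion intervals, then
$(\ell(\cdot,0),\tA)$ is a parametric representation of the completed graph of
$L^{W,\ups}$, and $A_n\to L^{W,\ups}$ in $M_1$ by the definition of that
topology. Otherwise, with positive probability, some excursion interval
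contains times $t_1<t_2<t_3$ such that $\tA(t_2)$ is not between $\tA(t_1)$ and
$\tA(t_3)$. Since $C_n(t_3)-C_n(t_1)\to0$, Fatou's lemma shows that
\eqref{eq:M1} fails.
\end{proof}

\begin{remark}
Let $X$ be a fixed positive recurrent diffusion started at $x_0$, and let
$A_n(t)=a_n^{-1}\int_0^{nt}f(X(s))\,ds$ with $a_n>0$. Then $x_0$ is a reset
point for $X_n(t)=X(nt)$, and the natural scale contracts by the factor $1/n$.
If $f$ has constant sign near each end of the state space, \eqref{eq:mon}
holds. Together with Theorem \ref{thm:general}(4), this strengthens the
finite-dimensional limits of \cite[Theorem 5]{Bet23} to $M_1$-limits for every
index $\alpha\ne1$, and to locally uniform limits in the Gaussian cases.
\end{remark}

\subsection{The class of limits}
The next result shows that parts (2) and (4) of Theorem \ref{thm:general} are
optimal, even for one-dimensional diffusions.

\begin{theorem}\label{thm:class}
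Let $L$ be a L\'evy process with completely monotone jumps. Let $X_n$ be the
stationary diffusion on $\R$ in natural scale with
$m_n(dy)=\frac n2e^{-n|y|}\,dy$.
\begin{enumerate}[(1)]
\item There are integral functionals of $X_n$ that converge weakly to $L$ in
the $M_1$-topology.
\item If $L$ has jumps of both signs, there are integral functionals of $X_n$
that converge to $L$ in the finite-dimensional sense but not in the
$M_1$-topology.
\item If $L$ is a subordinator, there are nondecreasing continuous additive
functionals of $X_n$ that converge weakly to $L$ in the $M_1$-topology.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reset}, $0$ is a reset point. Let $(W,\ups)$ be the one-sided
pair that (K) associates with $L$. Choose $F_n,f_n\in C^\infty_c(0,\infty)$
such that $F_n\to W$ in $L^2_\loc$ and $f_n^2\,dy\to\ups$ vaguely. Put
\[
  W_n(y)=F_n(y)+\sqrt2\,f_n(y)\sin(k_ny),\qquad K_n(dy)=W_n'(y)\,dy .
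\]
If $k_n$ grows fast enough, the Riemann--Lebesgue lemma gives
$K_n\to(W,\ups)$. The corresponding integral functionals converge to $L$ in the
finite-dimensional sense. If they converge in $M_1$, then \eqref{eq:mon2}
holds, and all the jumps of $L^{W,\ups}$ have the same sign. This proves (2).

For (1), write $L=L^++L^-$ with independent summands that have completely
monotone jumps, where $L^+$ has no negative jumps and $L^-$ no positive ones.
Apply the construction above to $L^\pm$ to obtain measures $K^\pm_n$. By
Theorem \ref{thm:general}(4) and Theorem \ref{thm:strings}(3), both sequences
satisfy \eqref{eq:mon}. Let $K_n$ be the sum of $K^+_n$ and the reflection of
$K^-_n$ about $0$. It satisfies \eqref{eq:mon}, and \eqref{eq:string} gives
$\kappa_n=\kappa^+_n+\kappa^-_n$. Theorem \ref{thm:strings} now yields (1).

For (3) we use Krein's theorem \cite{KoW82}. It states that every complete
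Bernstein function vanishing at $0$ is the Laplace exponent of
$\int\ell(\ell^{-1}(\cdot),y)\,K(dy)$ for some nonnegative Radon measure $K$ on
$[0,\infty)$. Take $K_n=K$ in Theorem \ref{thm:strings}.
\end{proof}

\section{Wright--Fisher diffusions}\label{sec:WF}

We return to the original scale and consider the generators
\[
  \sG_nf(x)=\frac1{\tau_n}\Big(x(1-x)f''(x)
  +\big(\alpha_n(1-x)-\beta_nx\big)f'(x)\Big),
\]
with instantaneous reflection at the accessible boundaries. With $b_n$ the value
of the Beta function at $(\alpha_n,\beta_n)$, we have
\[
  m_n(dx)=b_n^{-1}x^{\alpha_n-1}(1-x)^{\beta_n-1}\,dx,\qquad
  s_n'(x)=\tau_nb_n\,x^{-\alpha_n}(1-x)^{-\beta_n}.
\]
Throughout the section, $\tau_n\to0$ and
$\alpha_n/\tau_n\to\gamma\in(0,\infty)$.

\subsection{Signed integrands}
The case $V(x)=x$ of the following result is \cite[Theorem 3.3]{TZ24}.

\begin{theorem}
Let $\beta_n=\beta>1$ and $X_n(0)=0$. Let $V$ be a Borel function on $[0,1)$
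such that $V(x)/x$ is bounded. The finite-dimensional distributions of
$A_n(t)=\tau_n^{-1}\int_0^tV(X_n(s))\,ds$ converge to those of the L\'evy
process with exponent $\Phi(z)=-\gamma\vp'(0)$, $z\in i\R$, where $\vp$ is the
bounded solution of
\[
  x(1-x)\vp''-\beta x\vp'=zV\vp\ \text{ on }(0,1),\qquad\vp(0)=1 .
\]
The convergence holds in the $M_1$-topology if and only if $V\ge0$ a.e.\ or
$V\le0$ a.e.
\end{theorem}

\begin{proof}
Since $\tau_nb_n\to1/\gamma$, the functions $s_n$, normalized by $s_n(0)=0$,
converge locally uniformly on $[0,1)$ to
$s(x)=\gamma^{-1}\int_0^x(1-r)^{-\beta}\,dr$. This limit is a homeomorphism
onto $[0,\infty)$. Since $m_n\to\delta_0$, Lemma \ref{lem:reset} shows that $0$
is a reset point. The measures $K_n=\tau_n^{-1}V\,m_n$ converge in total
variation to
\[
  K(dx)=\gamma V(x)x^{-1}(1-x)^{\beta-1}\,dx .
\]
So, in natural scale, $W_n$ converges locally uniformly to the function $W$
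defined by $W(s(x))=K([0,x])$, extended by zero to $(-\infty,0)$. Thus
$K_n\to(W,0)$. Equation \eqref{eq:string} for $K$, written in the variable $x$,
is the stated equation, and $d\vp/ds=\gamma\vp'$ at $0$. Both claims now follow
from Theorem \ref{thm:strings}.
\end{proof}

\subsection{A regime without a reset point}

\begin{theorem}
Let $\beta_n=\alpha_n$, and let $X_n$ be stationary. The integrated
heterozygosity
\[
  A_n(t)=\frac1{\tau_n}\int_0^tX_n(s)\big(1-X_n(s)\big)\,ds
\]
converges weakly in the $M_1$-topology to the subordinator with Laplace
exponent
\[
  \Phi(\mu)=\gamma\sqrt\mu\,\tanh\big(\sqrt\mu/2\big).
\]
The sequence $X_n$ has no reset point.
\end{theorem}

\begin{proof}
We have $m_n\to\frac12(\delta_0+\delta_1)$ and $s_n(x)-s_n(0)\to2x/\gamma$. By
Lemma \ref{lem:reset}, there is no reset point. For $\mu>0$, let
\[
  \vp(x)=\frac{\cosh(\sqrt\mu\,(x-1/2))}{\cosh(\sqrt\mu/2)},\qquad
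  f_n=\vp-\sG_n\vp+\frac\mu{\tau_n}x(1-x)\vp
  =\vp-\frac{\alpha_n}{\tau_n}(1-2x)\vp' .
\]
The derivative $d\vp/ds_n$ vanishes at both endpoints, so $\vp$ is in the
domain of the generator. The Feynman--Kac formula gives $\vp=U_nf_n$, where
$U_nf(x)=\EE^x_n\int_0^\infty e^{-t-\mu A_n(t)}f(X_n(t))\,dt$ is a contraction
on $L^2(m_n)$. Evaluating at $x=0$ and $x=1$, we see that $\vp-1$ and
$f_n-1-\Phi(\mu)$ tend to $0$ in $L^2(m_n)$. Hence
\[
  (1+\Phi(\mu))\,u^\mu_n-1=U_n\big(1+\Phi(\mu)-f_n\big)+\vp-1\to0
  \quad\text{in }L^2(m_n),
\]
and Theorem \ref{thm:general} applies.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:general}}\label{app}

We often drop the index $n$, and we write $\PP$ for $\PP^m$. Let $P_t$ be the
transition semigroup on $L^2(m)$, and let $\sG\le0$ be its self-adjoint
generator. Put $\sE(f)=\|(-\sG)^{1/2}f\|^2\in[0,\infty]$ and
$\sE_\ld(f)=\sE(f)+\ld\|f\|^2$. These forms are lower semicontinuous on
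$L^2(m)$. The operators
\[
  Q^z_tf(x)=\EE^x\big[e^{-zA(t)}f(X(t))\big],\qquad z\in\sZ,
\]
form a contraction semigroup on $L^2(m)$, and
$u^z=\int_0^\infty e^{-t}Q^z_t1\,dt$.

We use reversibility in the following form. For each $T$, under $\PP$,
\begin{equation}\label{eq:rev}
  \big(X(T-t),A(T)-A(T-t)\big)_{t\le T}\quad\text{and}\quad
  \big(X(t),A(t)\big)_{t\le T}
\end{equation}
have the same finite-dimensional distributions. This is clear for integral
functionals, and it passes to the limit in Assumption \ref{ass}. A \emph{grid}
is a set $\{0,\Delta,2\Delta,\dots\}$ with $\Delta=2^{-j}$. Time horizons $T$
are integers.

\subsection{Three lemmas}
The first lemma is a spectral form of Kac's moment formula; compare
\cite{FP99}.

\begin{lemma}\label{lem:spectral}
Let $\ld>0$. Under $\PP$, the variable $A(\ee/\ld)$ has the law of $Y\ee$ for
some real random variable $Y$ independent of $\ee$. If $\phi$ is bounded and
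continuous, or is the indicator of an open set, then
$f(x)=\EE^x\phi(A(\ee/\ld))$ satisfies
\[
  \sE_\ld(f)\le\ld\,\EE\,|\phi(A(\ee/\ld))|^2 .
\]
\end{lemma}

\begin{proof}
First let $A=\int_0^\cdot V(X(s))\,ds$ with $V$ bounded. Put
$R=(\ld-\sG)^{-1/2}$ and $S=RVR$. The operator $S$ is bounded and self-adjoint,
and $R1=\ld^{-1/2}$. For $\xi\in\R$, the Feynman--Kac formula gives
\[
  \EE^{\,\cdot}\,e^{i\xi A(\ee/\ld)}=\ld(\ld-\sG-i\xi V)^{-1}1
  =\ld^{1/2}R(1-i\xi S)^{-1}1 .
\]
Now $(1-i\xi y)^{-1}$ is the characteristic function of $y\ee$. Pairing with a
test function in $L^2(m)$ and using uniqueness of Fourier transforms, we obtain
\[
  \EE^{\,\cdot}\,\phi(A(\ee/\ld))=\ld^{1/2}R\,\tilde\phi(S)1,
  \qquad\tilde\phi(y)=\EE\,\phi(y\ee),
\]
for all bounded Borel $\phi$. Let the law of $Y$ be the spectral measure of $S$
at the vector $1$. Integration against $m$ gives the first claim. Moreover,
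\[
  \sE_\ld(f)=\ld\|\tilde\phi(S)1\|^2=\ld\,\EE|\tilde\phi(Y)|^2
  \le\ld\,\EE|\phi(Y\ee)|^2 .
\]
The laws of the form $Y\ee$ are closed under weak convergence, because
tightness of $Y_k\ee$ implies tightness of $Y_k$. The general case follows from
Assumption \ref{ass} and lower semicontinuity, first for continuous $\phi$ and
then for increasing limits of continuous functions.
\end{proof}

The next lemma is a discrete version of the decomposition in \cite{LZ88}.

\begin{lemma}\label{lem:LZ}
Suppose that $\sE_1(g)<\infty$. On any grid in $[0,T]$, we can write
$g(X(t))-g(X(0))=M(t)+\hat M(t)$, where $M(t)$ and $\hat M(T)-\hat M(T-t)$ are
martingales started at $0$, each in its own filtration, with terminal second
moments at most $2T\sE(g)$. Consequently, for an absolute constant $C$,
\begin{equation}\label{eq:max}
  \Cp\{|g|>\eta\}\le C\eta^{-2}\sE_1(g).
\end{equation}
\end{lemma}

\begin{proof}
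The operator $P_\Delta$ is nonnegative and commutes with $\sG$. So
$f=(1+P_\Delta)^{-1}g$ satisfies $\sE(f)\le\sE(g)$. Write $X_j=X(j\Delta)$.
Then
\[
  g(X_j)-g(X_{j-1})=\big[f(X_j)-P_\Delta f(X_{j-1})\big]
  -\big[f(X_{j-1})-P_\Delta f(X_j)\big].
\]
The first bracket is a martingale difference. By reversibility, the second is a
martingale difference in reversed time. Each has second moment
$\|f\|^2-\|P_\Delta f\|^2\le2\Delta\sE(f)$. This proves the first claim. Doob's
inequality with $T=1$, followed by $\Delta\to0$, gives \eqref{eq:max}.
\end{proof}

For a path $f$ on $[0,T]$, or on a grid in $[0,T]$, let $N_c(f)$ be the largest
number of nonoverlapping intervals $[s,t]$ with $|f(t)-f(s)|\ge c$. A
square-integrable martingale on a grid satisfies
\begin{equation}\label{eq:count}
  \EE N_c(M)\le4c^{-2}\,\EE|M(T)-M(0)|^2 .
\end{equation}
Indeed, each such interval $(s,t]$ contains one of the successive stopping
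times at which $M$ has moved by at least $c/2$, and the increments between
these times are orthogonal.

\begin{lemma}\label{lem:osc}
Suppose that $A_n(\ee)$ is tight under $\PP^{m_n}_n$. Then, for all $c>0$ and
$T$, the variables $N_c(A_n)$ and $\osc_{[0,T]}A_n$ are tight. Moreover, for
all $t\ge0$,
\begin{equation}\label{eq:osc}
  \lim_{\delta\to0}\sup_n\PP^{m_n}_n
  \big[\osc_{[(t-\delta)^+,\,t+\delta]}A_n\ge c\big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $u=u^{-i\xi}$. Lemma \ref{lem:spectral} with
$\phi(y)=1-e^{i\xi y}$ gives
\[
  \sE_1(1-u)\le2\,\EE\big[1-\cos(\xi A(\ee))\big]\le4 .
\]
By tightness and \eqref{eq:max}, we can choose $\xi\in(0,1/c]$ such that
$T\Cp\{|u|<1/2\}\le\eps$ for all $n$. Since $\frac d{dt}Q^{-i\xi}_tu=
Q^{-i\xi}_t(u-1)$, the process $Z(t)=e^{i\xi A(t)}u(X(t))$ is the sum of the
$2$-Lipschitz process $\int_0^te^{i\xi A(s)}(u(X(s))-1)\,ds$ and a martingale
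bounded by $1+2T$ on $[0,T]$.

Work on the event that $|u(X)|\ge1/2$ at all grid times in $[0,T]$, and that
$A$ oscillates by at most $c/4$ on each grid cell. We may shrink the intervals
counted by $N_c(A)$ until their increments are exactly $\pm c$, and then round
their endpoints down to the grid. Each resulting interval $[s,t]$ has
$c/2\le|A(t)-A(s)|\le3c/2$. Hence
\[
  |Z(t)-Z(s)|+|u(X(t))-u(X(s))|
  \ge|u(X(t))|\,\big|e^{i\xi A(t)}-e^{i\xi A(s)}\big|\ge\xi c/8 .
\]
So one of the two components of $Z$, or one of the two components of $u(X)$
from Lemma \ref{lem:LZ}, moves by at least $\xi c/32$ over $[s,t]$. Counts of
intervals are invariant under time reversal. By \eqref{eq:count}, on our event
$N_c(A)$ is therefore dominated by a variable whose mean is at most a constant
$C'$, independent of $n$ and $\Delta$. Letting $\Delta\to0$, we get
$\PP[N_c(A)\ge k]\le\eps+C'/k$.

By continuity, $\osc_{[0,T]}A<c\,(N_c(A)+1)$. Finally, take $T=1$ and split
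$[0,1]$ into $k$ equal parts. Stationarity gives
$\PP[\osc_{[0,1/k]}A\ge c]\le\EE[1\wedge(N_c(A)/k)]$, and \eqref{eq:osc}
follows.
\end{proof}

\subsection{Proof of the theorem}
\leavevmode

\emph{Step 1: part (1).}
Assume \eqref{eq:crit}. Since $|u^z_n|\le1$, it also holds in $L^2(m_n)$. Put
$r=1/(1+\Phi(z))$ and $\psi(t)=e^{-t}Q^z_t1$. The identity
$e^{-t}Q^z_tu^z=u^z-\int_0^t\psi(s)\,ds$ gives
\[
  \Big\|r\psi(t)-r+\int_0^t\psi(s)\,ds\Big\|\le2\|u^z-r\|\to0 .
\]
By Gronwall's lemma, $\|\psi(t)-e^{-t/r}\|\to0$, that is,
\begin{equation}\label{eq:semigroup}
  \|Q^z_t1-e^{-t\Phi(z)}\|\to0 .
\end{equation}
For $0=t_0<\dots<t_k$, the Markov property and contractivity now yield
\[
  \EE^{\,\cdot}\prod_je^{-z_j(A(t_j)-A(t_{j-1}))}
  =Q^{z_1}_{t_1-t_0}\cdots Q^{z_k}_{t_k-t_{k-1}}1
  \to\prod_je^{-(t_j-t_{j-1})\Phi(z_j)}
\]
in $L^2(m_n)$. Since $\Phi(z)\to0$ as $z\to0$, the continuity theorem shows
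that the finite-dimensional distributions converge to those of a L\'evy process
with exponent $\Phi$.

Conversely, assume this convergence. Then $\int Q^z_t1\,dm\to e^{-t\Phi(z)}$.
By \eqref{eq:rev} and the Markov property at time $t$,
\[
  \int|Q^z_t1|^2\,dm=\EE\big[e^{-\bar zA(t)}e^{-z(A(2t)-A(t))}\big]
  \to|e^{-t\Phi(z)}|^2 .
\]
Thus \eqref{eq:semigroup} holds, and integration against $e^{-t}\,dt$ gives
\eqref{eq:crit}.

In the remaining steps we assume that the finite-dimensional distributions
converge to those of $L$. In particular, Lemma \ref{lem:osc} applies.

\medskip
\emph{Step 2: part (2).}
We use the following characterization \cite[Proposition 2.1]{Kwa23}, which goes
back to \cite{Rog83}. A continuous function $\Psi$ on $\R$ with
$\Psi(-\xi)=\overline{\Psi(\xi)}$ is the characteristic exponent of a possibly
killed L\'evy process with completely monotone jumps if and only if it extends
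holomorphically to $\{\re\xi>0\}$ with $\re(\Psi(\xi)/\xi)\ge0$ there.

By Lemma \ref{lem:spectral} and the closure property in its proof, $L(\ee)$ has
the law of $Y\ee$ for some $Y$. So $\Psi(\xi)=1+\Phi(-i\xi)$ satisfies
\[
  \frac\xi{\Psi(\xi)}=\EE\,\frac1{1/\xi-iY},\qquad\xi>0 .
\]
The right-hand side is holomorphic, with positive real part, on
$\{\re\xi>0\}$. Hence $\Psi$ satisfies the criterion. It is the characteristic
exponent of $L$ killed at rate $1$, so $L$ has completely monotone jumps.

\medskip
\emph{Step 3: part (4), and a tightness criterion.}
Let $U\subset\R$ be open, with $0\notin\bar U$. The quotient
$t^{-1}\PP[L(t)\in\bar U]$ is bounded, and its upper limit as $t\to0$ is at
most $\Pi(\bar U)$; see \cite[Corollary 8.9]{Sat99}. Consequently
$\limsup_{\ld\to\infty}\ld\PP[L(\ee/\ld)\in\bar U]\le\Pi(\bar U)$. Lemma
\ref{lem:spectral} and \eqref{eq:max} now give
\begin{equation}\label{eq:capU}
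  \limsup_{\ld\to\infty}\limsup_{n\to\infty}
  \Cp_n\big\{x:\PP^x_n[A_n(\ee/\ld)\in U]>\eta\big\}\le C\eta^{-2}\Pi(\bar U).
\end{equation}
Taking $U=(-\infty,-1)$ or $U=(1,\infty)$ proves \eqref{eq:cap} when the jumps
of $L$ have one sign. The last claim of part (4) will follow from part (3),
because $M_1$-convergence to a continuous path is locally uniform.

Let $w(f,\delta,T)$ be the supremum, over $0\le t_1<t_2<t_3\le T$ with
$t_3-t_1\le\delta$, of the distance from $f(t_2)$ to the segment with endpoints
$f(t_1)$ and $f(t_3)$. Tightness in $M_1$ on $[0,T]$ is characterized by
tightness of the supremum, smallness of the oscillations at $0$ and $T$, and
smallness of $w$; see \cite[Theorem 12.12.3]{Whi02}. Lemma \ref{lem:osc}
supplies the first two. So $A_n\to L$ weakly in $M_1$ if and only if
\begin{equation}\label{eq:M1}
  \lim_{\delta\to0}\limsup_{n\to\infty}\PP\big[w(A_n,\delta,T)>c\big]=0
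  \quad\text{for all }c>0\text{ and }T .
\end{equation}

\medskip
\emph{Step 4: \eqref{eq:M1} implies \eqref{eq:cap}.}
Let $\eta\in(0,1)$ and $G=G_n(\ld,\eta)$, and take $\ld$ so large that
$\delta=\ld^{-1}\log(2/\eta)\le1$. Since $\PP[\ee/\ld>\delta]=\eta/2$, each of
the events $\{\sup_{[0,\delta]}A>1\}$ and $\{\inf_{[0,\delta]}A<-1\}$ has
$\PP^x$-probability at least $\eta/2$ for $x\in G$.

Fix a grid, and let $p$ be the probability that $X$ visits $G$ at a grid time
in $[1,2]$. Apply the Markov property at the first such time, and then
\eqref{eq:rev} with $T=3$. With probability at least $p\eta/2$, there is a grid
time $t\in[1,2]$ such that $X(t)\in G$ and $A(t)-A(s)>1$ for some
$s\in[t-\delta,t]$. The first such $t$ is a stopping time. After it, with
conditional probability at least $\eta/2$, the functional falls by more than
$1$ within time $\delta$. Refining the grid, we obtain
\[
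  \Cp(G)\le4\eta^{-2}\,\PP\big[w(A,2\delta,3)>1\big],
\]
and \eqref{eq:cap} follows.

\medskip
\emph{Step 5: \eqref{eq:cap} implies \eqref{eq:M1}.}
Fix $T$, $c\in(0,1]$ and $\eps>0$. For $\ld\ge1$ and $y,b>0$, put
\[
  q^\pm_y(x)=\PP^x[\pm A(\ee/\ld)>y],\qquad
  D=\big\{x:\PP^x[|A(\ee/\ld)|>b]>1/2\big\}.
\]
We choose the constants in the following order.
\begin{itemize}
\item By Lemma \ref{lem:osc}, choose $k$ such that $\PP[N_c(A_n)\ge k]\le\eps$
for all $n$.
\item By \eqref{eq:capU}, choose $b\ge ck$ such that
$\limsup_\ld\limsup_nT\Cp_n(D)<\eps$.
\item Choose $\mu>0$ such that $ke^{1-\mu c}\le\eps$.
\item Choose $\eta>0$ such that $ke\sqrt\eta\le\eps$ and
$2\sqrt\eta\,e^{\mu(2+2b)}<1$.
\item By \eqref{eq:cap}, choose $\ld$ such that $T\Cp_n(D\cup G)\le2\eps$ for
all large $n$, where $G=G_n(\ld,\eta)$.
\end{itemize}
Fix such an $n$. Take a grid with $\Delta\le1/(2\ld)$, so fine that, with
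probability at least $1-\eps$, the oscillation of $A$ on each cell in $[0,T]$
is at most $c$. Let $\Omega_0$ be the event that this happens, that
$N_c(A)<k$, and that $X$ avoids $D\cup G$ at the grid times in $[0,T]$. Then
$\PP[\Omega_0]\ge1-4\eps$, and $\osc_{[0,T]}A\le b$ on $\Omega_0$. Until the
last paragraph of the proof, all times other than $\ee/\ld$ are grid times.

Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at
which $|A-A(\sigma_i)|\ge c$. Define $\hat\sigma_0=T>\hat\sigma_1>\cdots$ in
the same way, moving backwards from $T$. On $\Omega_0$, each family has at most
$k$ members in $[0,T]$. Moreover, on $\Omega_0$,
\begin{equation}\label{eq:near}
  |A(r)-A(s)|<3c\quad\text{for $r\in[0,T]$ between $s$ and the first
  $\sigma_i\ge s$},
\end{equation}
and the analogous bound holds in reversed time. Set
\[
  O^\pm=\big\{x\notin D:q^\pm_{1+b}(x)\le\sqrt\eta\big\}.
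\]

\smallskip
\emph{Claim 1. On $\Omega_0$, outside an event of probability at most $\eps$,
the following holds for each $\sigma_i\le T$: either $X$ stays in $O^+$, or $X$
stays in $O^-$, throughout $[\sigma_i,\sigma_i+1/\ld]\cap[0,T]$.}

On $\Omega_0$ we have $X(\sigma_i)\notin G$, so $q^-_1$ or $q^+_1$ is at most
$\eta$ at that point. By symmetry, consider a starting point $x$ with
$q^-_1(x)\le\eta$. Let $\sigma$ be the first time at which $A\le b$ and
$q^-_{1+b}(X)>\sqrt\eta$. The Markov property, and the lack of memory of
$\ee$, give
\[
  \eta\ge q^-_1(x)\ge\sqrt\eta\,\EE^xe^{-\ld\sigma}
  \ge e^{-1}\sqrt\eta\,\PP^x[\sigma\le1/\ld].
\]
So $\PP^x[\sigma\le1/\ld]\le e\sqrt\eta$. A union bound over $i<k$ proves the
claim.

\smallskip
\emph{Claim 2. On $\Omega_0$, outside an event of probability at most $2\eps$,
there is no interval $[s,t]\subseteq[0,T]$ of length at most $1/\ld$ on which
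$X$ stays in $O^-$ and for which $A(t)-A(s)\le-7c$.}

Let $\rho$ be the first time at which either $X\notin O^-$, or the last grid
increment of $A$ exceeds $c$ in absolute value. Let $\sigma$ be the first time
at which $A<-(1+2b)$. If $\sigma<\rho$, then $X(\sigma)\notin D$. Hence, for
$x\in O^-$,
\[
  \tfrac12\,\PP^x[\sigma<\rho\wedge(\ee/\ld)]\le q^-_{1+b}(x)\le\sqrt\eta .
\]
Also, $A(\sigma)\ge-(2+2b)$ when $\sigma<\rho$. By iteration, the probability
that $A$ falls below $-j(2+2b)$ before time $\rho\wedge(\ee/\ld)$ is at most
$(2\sqrt\eta)^j$. By the choice of $\eta$, the function
\[
  h(x)=\EE^x\max_{t<\rho\wedge(\ee/\ld)}e^{-\mu A(t)}
\]
satisfies $1\le h<\infty$ on $O^-$. The Markov property shows that
$1_{\{t<\rho\}}e^{-\ld t-\mu A(t)}h(X(t))$ is a nonnegative supermartingale.
The maximal inequality gives, for $x\in O^-$,
\begin{equation}\label{eq:ville}
  \PP^x\big[A(t)\le-c\text{ and }h(X(t))\ge h(x)
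  \text{ for some }t<\rho,\ t\le1/\ld\big]\le e^{1-\mu c}.
\end{equation}
Let $F$ be the event that, for some $i<k$ with $X(\sigma_i)\in O^-$, the path
restarted at $\sigma_i$ realizes the event in \eqref{eq:ville} by time $T$. Let
$\hat F$ be the same event for the reversed process in \eqref{eq:rev}. Both
have probability at most $ke^{1-\mu c}\le\eps$.

Suppose that $\Omega_0$ occurs and that $[s,t]$ is an interval as in the claim.
Take the first $\sigma_i\ge s$ and the last $\hat\sigma_j\le t$. By
\eqref{eq:near} and its reversed version,
\[
  s\le\sigma_i<\hat\sigma_j\le t\quad\text{and}\quad
  A(\hat\sigma_j)-A(\sigma_i)\le-c .
\]
The reversed functional has the \emph{same} increment over this interval. If
$h(X(\hat\sigma_j))\ge h(X(\sigma_i))$, then $F$ occurs. Otherwise $\hat F$
occurs. This proves Claim 2.

\smallskip
Applied to $-A$, Claim 2 also rules out rises by $7c$ inside $O^+$, at the cost
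of another $2\eps$. Suppose that $\Omega_0$ occurs, that none of the
exceptional events does, and that $w(A,1/(2\ld),T)>12c$. Rounding down to the
grid, we find times $t_1<t_2<t_3$ with $t_3-t_1\le1/\ld$ such that $A(t_2)$ is
at least $10c$ above both $A(t_1)$ and $A(t_3)$, or at least $10c$ below both.
By \eqref{eq:near}, the first $\sigma_i\ge t_1$ comes before $t_2$, and
$[\sigma_i,t_3]$ contains both a rise and a fall of $A$ by at least $7c$. By
Claim 1, however, $X$ stays in $O^+$ or in $O^-$ on this interval, which is a
contradiction. Therefore
\[
  \PP\big[w(A_n,1/(2\ld),T)>12c\big]\le9\eps\quad\text{for all large }n .
\]
This proves \eqref{eq:M1} and completes the proof of Theorem
\ref{thm:general}.\qed

\begin{thebibliography}{WXZ26}

\bibitem[B\'et22]{Bet22} L.~B\'ethencourt, \emph{Fractional diffusion limit for
a kinetic Fokker--Planck equation with diffusive boundary conditions in the
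half-line}, arXiv:2211.15212.

\bibitem[B\'et23]{Bet23} L.~B\'ethencourt, \emph{Stable limit theorems for
additive functionals of one-dimensional diffusion processes}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{59} (2023); arXiv:2104.06027.

\bibitem[BS02]{BS02} A.~N. Borodin and P.~Salminen, \emph{Handbook of Brownian
motion: facts and formulae}, 2nd ed., Birkh\"auser, 2002.

\bibitem[EK16]{EK16} J.~Eckhardt and A.~Kostenko, \emph{The inverse spectral
problem for indefinite strings}, Invent. Math. \textbf{204} (2016), 939--977.

\bibitem[FP99]{FP99} P.~J. Fitzsimmons and J.~Pitman, \emph{Kac's moment
formula and the Feynman--Kac formula for additive functionals of a Markov
process}, Stochastic Process. Appl. \textbf{79} (1999), 117--134.

\bibitem[FT21]{FT21} N.~Fournier and C.~Tardif, \emph{One dimensional critical
kinetic Fokker--Planck equations, Bessel and stable processes}, Comm. Math.
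Phys. \textbf{381} (2021), 143--173.

\bibitem[IM74]{IM74} K.~It\^o and H.~P. McKean, \emph{Diffusion processes and
their sample paths}, Springer, 1974.

\bibitem[JS03]{JS03} J.~Jacod and A.~N. Shiryaev, \emph{Limit theorems for
stochastic processes}, 2nd ed., Springer, 2003.

\bibitem[KW06]{KW06} Y.~Kasahara and S.~Watanabe, \emph{Brownian representation
of a class of L\'evy processes and its application to occupation times of
diffusion processes}, Illinois J. Math. \textbf{50} (2006), 515--539.

\bibitem[KV86]{KV86} C.~Kipnis and S.~R.~S. Varadhan, \emph{Central limit
theorem for additive functionals of reversible Markov processes and
applications to simple exclusions}, Comm. Math. Phys. \textbf{104} (1986),
1--19.

\bibitem[KoW82]{KoW82} S.~Kotani and S.~Watanabe, \emph{Krein's spectral theory
of strings and generalized diffusion processes}, Lecture Notes in Math., vol.
923, Springer, 1982, pp.~235--259.

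\bibitem[Kwa23]{Kwa23} M.~Kwa\'snicki, \emph{Boundary traces of shift-invariant
diffusions in half-plane}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{59} (2023); arXiv:1912.00072, whose numbering we follow.

\bibitem[LPP12]{LPP12} M.~Longla, C.~Peligrad, and M.~Peligrad, \emph{On
functional CLT for reversible Markov chains with nonlinear growth of the
variance}, J. Appl. Probab. \textbf{49} (2012); arXiv:1112.2751.

\bibitem[LZ88]{LZ88} T.~J. Lyons and W.~A. Zheng, \emph{A crossing estimate for
the canonical process on a Dirichlet space and a tightness result},
Ast\'erisque \textbf{157--158} (1988), 249--271.

\bibitem[MZ15]{MZ15} I.~Melbourne and R.~Zweim\"uller, \emph{Weak convergence
to stable L\'evy processes for nonuniformly hyperbolic dynamical systems}, Ann.
Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 545--556.

\bibitem[RY99]{RY99} D.~Revuz and M.~Yor, \emph{Continuous martingales and
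Brownian motion}, 3rd ed., Springer, 1999.

\bibitem[Rog83]{Rog83} L.~C.~G. Rogers, \emph{Wiener--Hopf factorization of
diffusions and L\'evy processes}, Proc. London Math. Soc. \textbf{47} (1983),
177--191.

\bibitem[Sat99]{Sat99} K.~Sato, \emph{L\'evy processes and infinitely divisible
distributions}, Cambridge University Press, 1999.

\bibitem[SW26]{SW26} G.~Szymanski and F.~Wunderlich, \emph{An Aldous-type
tightness characterisation for the $M_1$ topology: replacing global modulus
control by local control at stopping times}, arXiv:2610.27900.

\bibitem[T\v Z24]{TZ24} T.~Taillefumier and G.~\v Zitkovi\'c, \emph{A
functional limit theorem for additive functionals}, arXiv:2410.06383.

\bibitem[WXZ26]{WXZ26} Y.~Wang, W.~Xu, and L.~Zhu, \emph{A Hawkes
microfoundation for multitype inverse Gaussian subordinators},
arXiv:2610.10525.

\bibitem[Whi02]{Whi02} W.~Whitt, \emph{Stochastic-process limits}, Springer,
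2002.

\bibitem[YY19]{YY19} K.~Yamato and K.~Yano, \emph{Fluctuation scaling limits
for positive recurrent jumping-in diffusions with small jumps},
arXiv:1907.07925.

\bibitem[Zha26]{Zha26} Q.~Zhang, \emph{Jump limits of continuous multiscale
diffusions: homogenization under heavy-tailed activity bursts},
arXiv:2610.20302.

\end{thebibliography}

\end{document}
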